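\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

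\begin{document}

\title[Almost-Sharp Fronts for Singular SQG]{Almost-Sharp Fronts for Singular SQG:\\ Existence, Rigidity and Breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct almost-sharp fronts for the generalised SQG equation with $1<\beta<2$, where the velocity is more singular than in SQG. Around every smooth sharp front, and for every monotone profile, there are smooth solutions with a transition layer of arbitrarily small thickness $\delta$ that exist on any compact interval on which the sharp front does. These layers are rigid: their thickness must be asymptotically uniform along the front and inversely proportional to its length. Other data can lose their uniform bounds in a time of order $\delta^{\beta-1}$, even if they are analytic along the front. For fronts that are analytic in space and time, we replace monotonicity by the condition that the jet along the layer does not reverse. That result is local in time, and is proved by solving the equation in complex time.
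\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the generalised SQG equation for $\theta=\theta(x,t)$, $x\in\R^2$,
\begin{equation}\label{gsqg}
\theta_t+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(K*\theta),\qquad K(x)=|x|^{-\beta},
\end{equation}
in the singular range $1<\beta<2$. Here $x^\perp=(-x_2,x_1)$. Up to a constant $u=|\nabla|^{\beta-2}\nabla^\perp\theta$, so that $\beta=1$ is the SQG equation. A \emph{sharp front} is a moving simple closed curve $z(s,t)$, $s\in\T=\R/\mathbb Z$, across which $\theta$ jumps from $0$ to $1$. It evolves by
\begin{equation}\label{cde}
z_t\cdot z_s^\perp=-\int_\T\frac{(z_s(s+\sigma)-z_s(s))\cdot z_s(s)^\perp}{|z(s+\sigma)-z(s)|^\beta}\,d\sigma .
\end{equation}
We orient $z$ anticlockwise, and parameterise it so that $|z_s|=L(t)$ is its length.

Sharp fronts for SQG were constructed by Rodrigo \cite{Rod} and Gancedo \cite{Gan}. For $1<\beta<2$, local existence was proved in Sobolev spaces in \cite{CCCGW,GP}, and for analytic curves by Khor and Rodrigo \cite{KR1}. Small perturbations of a line exist globally \cite{CGI}, and small perturbations of a circle have an extended lifespan \cite{BCGS}.

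An \emph{almost-sharp front} is a smooth solution that passes from $0$ to $1$ across a layer of thickness $\delta$. Such solutions were proposed in \cite{CFR} as a model of thin vortex tubes for the 3D Euler equations. Their velocity gradient is of order $\delta^{-\beta}$, so the classical time of existence vanishes with $\delta$. The basic problem is to construct them for a time independent of $\delta$. Fefferman and Rodrigo solved it for SQG in an analytic class \cite{FR1,FR2,FR3}; see also \cite{FLR}. Khor and Rodrigo posed it for $1<\beta<2$, with \cite{KR1} as a first step. In \cite{KR2} they derived asymptotic equations for these solutions, assuming that they exist. This paper solves their problem. It also shows that the answer has a different form when $\beta>1$, because the layer carries waves of speed $\delta^{1-\beta}$.

To state the results, let $\mathbf t=z_s/L$ and $\mathbf n=\mathbf t^\perp$, and let $\kappa$ be the curvature. Near the front we use the area-preserving coordinates
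\[
X(s,y,t)=z+r\,\mathbf n,\qquad y=L\,(r-\kappa r^2/2).
\]
A \emph{profile} is a function $\Theta(a)=\int_{-\infty}^a m$, where $m\in C_c^\infty(-1,1)$ and $\int m=1$. It is \emph{monotone} if $m\ge0$. We write
\[
I=[-1,1],\qquad \av v=\int_I v\,m\,da,\qquad \eps=\delta^{\beta-1},\qquad \gamma=\min(\beta-1,2-\beta).
\]
A function $h(a,s,t)$, $a\in I$, with $h_a>0$ describes nested curves and a scalar $\theta$ by
\begin{equation}\label{ansatz}
Z(a,s,t)=X(s,\delta h(a,s,t),t),\qquad \theta(Z(a,s,t),t)=\Theta(a),
\end{equation}
with $\theta=0$ outside all of the curves and $\theta=1$ inside all of them.

\begin{defn}
A family $h=h^\delta$ is \emph{regular} if $h_a\ge c_0>0$ and $h$ is bounded in $C^k(I\times\T\times[0,T])$ as $\delta\to0$, for every $k$. An \emph{almost-sharp front} around $z$ is a regular family for which \eqref{ansatz} solves \eqref{gsqg}.
\end{defn}

For such a family, all derivatives of $\Omega(s,\xi,t)=\theta(X(s,\delta\xi,t),t)$ are bounded independently of $\delta$. The errors in the main theorem are measured in every $C^k$.

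\begin{thm}[Existence]\label{thm-main}
Let $z$ be a smooth sharp front on $[0,T]$, and let $\Theta$ be monotone. Let $g\in C^\infty(I)$ satisfy $g'>0$ and $\av g=0$. Then there is an almost-sharp front around $z$ on the whole of $[0,T]$, with
\[
h-\av h=g(a)+O(\delta^{\beta-1}),\qquad \av h=O(\delta^{2-\beta}).
\]
\end{thm}

Thus every smooth solution of \eqref{cde} is a limit of classical solutions of \eqref{gsqg}. No analyticity is needed. The level curves of these solutions are asymptotically parallel, and this is forced.

\begin{thm}[Rigidity]\label{thm-rigid}
Let $z$ and $\Theta$ be as in Theorem \ref{thm-main}. The limit points, as $\delta\to0$, of almost-sharp fronts around $z$ are exactly the functions $g(a)+f(s,t)$, where $g$ is as above and $f$ is a smooth solution of the linearised sharp front equation $f_t=\cS f$, with $\cS$ defined in \eqref{S}.
\end{thm}

In particular the curves labelled $a>a'$ are at distance $\delta(g(a)-g(a'))/L(t)+o(\delta)$, however unevenly the front is stretched. This is the counterpart of the uniform core radius predicted for vortex filaments by Moore and Saffman \cite{MS}. To describe other data, put
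\begin{equation}\label{U}
G_0(a)=c_\beta|a|^{1-\beta},\qquad c_\beta=\int_\R(1+x^2)^{-\beta/2}dx,\qquad U=G_0*m.
\end{equation}
The function $U$ is the rescaled speed of the jet along a flat layer.

\begin{thm}[Breakdown]\label{thm-break}
Let $z$ and $\Theta$ be as in Theorem \ref{thm-main}, and consider a smooth initial value $h^0(a,s)$, independent of $\delta$, with $h^0_a>0$.
\begin{enumerate}
\item There is $c>0$ such that the solution exists for $t\le c\delta^{\beta-1}$, with all spatial derivatives of $h$ bounded independently of $\delta$.
\item Suppose that
\begin{equation}\label{gap}
c_\beta\frac{\iint|a-a'|^{3-\beta}m(a)m(a')\,da\,da'}{\iint|a-a'|^2m(a)m(a')\,da\,da'}<\min_IU .
\end{equation}
Then there are data $h^0$, analytic in $s$ and arbitrarily close to $a$ in $C^\infty$, and times $t_\delta\le C\delta^{\beta-1}$ such that $\|\del_s\Omega(t_\delta)\|_{L^\infty}\to\infty$ as $\delta\to0$.
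\end{enumerate}
Condition \eqref{gap} holds for suitable smoothings of the linear ramp $m=\frac12\mathbf 1_I$.
\end{thm}

So analyticity of the data cannot by itself give uniform bounds for a uniform time. It does allow us to drop monotonicity, without any stability assumption on the layer.

\begin{thm}[Non-monotone profiles]\label{thm-analytic}
Let $z$ be a sharp front that is real analytic in $(s,t)$ near $t=0$. Let $\Theta$ be any profile with $U>0$ on $\R$, and let $k\ge12$. Then there is $T>0$ such that, for all small $\delta$, \eqref{gsqg} has a classical solution of the form \eqref{ansatz} on $[-T,T]$, with
\[
\|\del_t^j(h-a+\av a)(t)\|_{H^k(I\times\T)}\le C_j\delta^\gamma\qquad(j\ge0).
\]
\end{thm}

Analyticity in time is a restriction, since \eqref{cde} is dispersive of order $\beta>1$. We show in Proposition \ref{prop-dense} that it holds for a dense set of initial curves. Note also that the initial data in Theorems \ref{thm-main} and \ref{thm-analytic} are part of the construction, and that Theorem \ref{thm-break} does not assert a singularity for fixed $\delta$.

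Several ingredients of the proofs are known. Level curves are used as unknowns in \cite{CCG,JZ}. Our weighted norm is the pseudomomentum of a monotone shear flow \cite{Dri}; it plays a similar role in the hydrostatic limit of the Euler equations \cite{Gre} and for pairs of fronts \cite{HSZ}. Preparing data so as to remove fast waves goes back to \cite{KM,BK}, and the breakdown uses simple waves as in \cite{Lax}. For Theorem \ref{thm-analytic} we prove a nonlocal form of the identity behind Howard's semicircle theorem \cite{How}. We combine it with the classical representation of holomorphic functions on a polygon by exponentials (see \cite{LL}).

The plan of the paper is as follows. Section \ref{sec-prelim} derives the equation for $h$. In Section \ref{sec-rewrite} we separate its fast and slow parts and build approximate solutions. Section \ref{sec-est} contains the energy estimates and the proofs of Theorems \ref{thm-main} and \ref{thm-rigid}. Theorem \ref{thm-break} is proved in Section \ref{sec-break}. In Section \ref{sec-complex} we prove an abstract solvability lemma in complex time and deduce Theorem \ref{thm-analytic}.

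\section{Preliminaries}\label{sec-prelim}

For a function $v(a,s)$ we write
\[
v_*=v(a+b,s+\sigma),\qquad \fd v=v_*-v,\qquad d=|\sigma|+\delta|b|.
\]
Double integrals are over $a+b\in I$ and $|\sigma|\le\frac12$ unless stated otherwise. Derivatives of integrands are taken with $b$ and $\sigma$ fixed. This produces no boundary terms, because $m$ vanishes near $\pm1$.

The notation $F=O(\omega)$ means that $F$ and each of its derivatives is bounded by a constant times $\omega$ as $\delta\to0$. The derivatives are in $a,s,t$, and in any further parameter on which $h$ depends regularly. Each such bound will involve only finitely many derivatives of $h$, and bounds on spatial derivatives involve only spatial derivatives of $h$. By using $h+\lambda v$ with parameter $\lambda$, we may differentiate such estimates with respect to $h$.

The map $X$ is bi-Lipschitz. Hence, if $h$ is bounded in $C^1$ and $h_a\ge c_0$,
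\begin{equation}\label{chord}
C^{-1}d\le|\fd Z|\le Cd.
\end{equation}
We will repeatedly use Young's inequality together with
\begin{equation}\label{young}
\iint d^{-\beta}\,db\,d\sigma\le\frac C\eps,\qquad \iint(\eps+d)\,d^{-\beta}\,db\,d\sigma\le C.
\end{equation}

Since $X_y\cdot X_s^\perp=1$, the form $X_t\cdot X_s^\perp\,ds+X_t\cdot X_y^\perp\,dy$ is closed. Its period is $\int z_t\cdot z_s^\perp ds$, which vanishes by \eqref{cde} and antisymmetry. So it is the differential of a smooth function $\phi(s,y,t)$, and $Z_t\cdot Z_s^\perp=\delta h_t+\del_s[\phi(s,\delta h,t)]$. The scalar \eqref{ansatz} solves \eqref{gsqg} provided that $Z_t-u(Z)$ is parallel to $Z_s$, that is,
\begin{equation}\label{eqh}
h_t=\cN[h]:=\del_sP[h],\qquad P[h]=\delta^{-1}\big((K*\theta)(Z)-\phi(s,\delta h,t)\big).
\end{equation}
We always impose \eqref{eqh} for all $a\in I$, so that the curves on which $m$ vanishes are also transported by the flow. Note that $\int_\T h\,ds$ is conserved. We write $\cR[h]=h_t-\cN[h]$.

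If $A(a)$ is the region enclosed by $Z(a,\cdot)$, then $\theta=\int\mathbf 1_{A(a)}m(a)\,da$. Therefore $\nabla(K*\theta)(Z)=\iint m_*K(\fd Z)(Z_s^\perp)_*$, and
\begin{equation}\label{Nform}
\cN[h]=-\frac1\delta\iint m_*K(\fd Z)\,\fd Z_s\cdot Z_s^\perp\,db\,d\sigma-\frac{\phi_s}\delta-\phi_yh_s .
\end{equation}
A variation $v$ of $h$ moves $Z$ by $\delta vX_y$ and removes area $\delta v\,ds$ from $A(a)$. So the derivative of $P$ is
\begin{equation}\label{M}
M[h]v=Vv-\cK(mv),\qquad \cK p=\iint K(\fd Z)\,p_*\,db\,d\sigma,
\end{equation}
where, using $X_y\cdot Z_s^\perp=1$,
\begin{equation}\label{V}
V=\cK m+\iint m_*K(\fd Z)\,X_y\cdot\fd Z_s^\perp\,db\,d\sigma-\phi_y .
\end{equation}
The operator $\cK$ is symmetric on $L^2(I\times\T)$. For real $v$ this gives
\begin{align}
\int m\,v\,Mv_s&=-\frac12\int mV_sv^2+\frac12\int mv\,[\del_s,\cK](mv),\label{en1}\\
\int v\,Mv_s&=-\frac12\int V_sv^2-\int v\,\cK(mv_s).\label{en2}
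\end{align}
The kernel of $[\del_s,\cK]$ is $\del_s[K(\fd Z)]$.

\section{Rewriting the evolution equation}\label{sec-rewrite}

\subsection{Fast and slow terms}
The fast term acts in $a$ alone:
\[
\cF[h](a)=\frac{c_\beta}{2-\beta}\int\sgn(a-a')\,|h(a)-h(a')|^{2-\beta}m(a')\,da'.
\]
By antisymmetry, $\av{\cF[h]}=0$. The slow term involves the finite part of $\int K(\fd z)f_*\,d\sigma$, which acts in $s$ alone:
\begin{equation}\label{E}
\cE f=\int_\R\frac{f_*-f}{|L\sigma|^\beta}\,d\sigma+\int_\T\Big(K(\fd z)-\sum_{j\in\mathbb Z}|L(\sigma+j)|^{-\beta}\Big)f_*\,d\sigma .
\end{equation}
We put
\begin{equation}\label{S}
\cS f=\del_s(wf-\cE f),\qquad w=\mathbf t\cdot\cE\mathbf t-\phi_y(s,0,t).
\end{equation}

\begin{prop}[Expansion of $\cN$]\label{prop-exp}
For every profile and every regular family $h$,
\begin{equation}\label{exp}
\cN[h]=\eps^{-1}L^{\beta-2}\del_s\cF[h]+\del_s\big(wh-\cE\av h\big)+O(\delta^{2-\beta}).
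\end{equation}
In particular, $\av{\cN[h]}=\cS\av h+O(\delta^{2-\beta})$.
\end{prop}

\begin{proof}
For a single curve $y=\eta(s)$ enclosing a region $A$, let $\Psi[\eta]$ be the value of $K*\mathbf 1_A-\phi$ on the curve. The function $\theta-\mathbf 1_{A(a)}$ is supported in the layer, where the area element is $\delta h_a\,da\,ds$. Therefore
\begin{equation}\label{split}
P[h]=\frac1\delta\Psi[\delta h(a,\cdot)]+\int\big(\Theta(a+b)-\mathbf 1_{b>0}\big)J\,db,\qquad J=\int_\T K(\fd Z)(h_a)_*\,d\sigma.
\end{equation}

\emph{The first term.} Along the curve $Z=X(s,\eta(s))$, the computation that gave \eqref{M} gives
\[
\Psi'[\eta]f=\int_\T K(\fd Z)\big(X_y\cdot\fd Z_s^\perp\,f-\fd f\big)\,d\sigma-\phi_yf .
\]
To justify it, replace $K$ by $(|x|^2+\nu^2)^{-\beta/2}$ and let $\nu\to0$; the integrand is $O(|\sigma|^{1-\beta})$ uniformly in $\nu$ and $\eta$. The right side is smooth in $\eta$, and equals $wf-\cE f$ at $\eta=0$. Equation \eqref{cde} says that $\del_s\Psi[0]=0$. So the first term of \eqref{split} contributes $\del_s(wh-\cE h)+O(\delta)$ to $\cN$.

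\emph{The second term.} Fix $a,b$ and put
\[
\eta=\delta h(a,\cdot),\qquad q=\int_0^1h_a(a+\lambda b,\cdot)\,d\lambda,\qquad p=h_a(a+b,\cdot).
\]
Then $q\ge c_0$, and $\fd Z$ is the value at $\rho=\delta b$ of
\[
Y(\sigma,\rho)=X\big(s+\sigma,(\eta+\rho q)(s+\sigma)\big)-X(s,\eta(s)).
\]
The linear part of $Y$ is $Y_1=\sigma Z_s+\rho qX_y$. Both $|Y|$ and $|Y_1|$ are comparable to $|\sigma|+|\rho|$. By Taylor's formula, $R=K(Y)p(s+\sigma)-K(Y_1)p(s)$ satisfies
\[
R=O\big((|\sigma|+|\rho|)^{1-\beta}\big),\qquad \del_\rho R=O\big((|\sigma|+|\rho|)^{-\beta}\big).
\]
Hence $\int R(\sigma,\rho)\,d\sigma=\int R(\sigma,0)\,d\sigma+O(|\rho|^{2-\beta})$. Completing the square and using $X_y\cdot Z_s^\perp=1$, we also have
\[
\int_{|\sigma|<\frac12}K(Y_1)\,d\sigma=c_\beta|Z_s|^{\beta-2}|\rho q|^{1-\beta}-\int_{|\sigma|>\frac12}K(\sigma Z_s)\,d\sigma+O(|\rho|).
\]
In these expressions we replace $\eta$ by $0$, at a cost $O(\delta|\rho|^{1-\beta})$. The result is
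\[
J=\eps^{-1}c_\beta L^{\beta-2}|h(a+b,s)-h(a,s)|^{1-\beta}p+\cE p+O(\delta^{2-\beta}|b|^{1-\beta}).
\]
Both main terms are derivatives in $b$, and
\[
\int\big(\Theta(a+b)-\mathbf 1_{b>0}\big)F'(b)\,db=F(0)-\int m(a+b)F(b)\,db .
\]
So the second term of \eqref{split} is $\eps^{-1}L^{\beta-2}\cF[h]+\cE(h-\av h)+O(\delta^{2-\beta})$. Adding the two contributions proves \eqref{exp}.
\end{proof}

\begin{lem}[The two linear operators]\label{lem-lin}\leavevmode
\begin{enumerate}
\item For smooth data and smooth $F$, the equation $f_t=\cS f+F$ has a unique smooth solution on $[0,T]$, which depends continuously on them.
\item If $m\ge0$ and $g'>0$, then the kernel of $\cF'[g]$ consists of the constants, and $\cF'[g]$ is invertible on $\{v\in H^j(I):\av v=0\}$ for every $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $|\fd z|^2=L^2\sigma^2(1+O(\sigma^2))$, the second kernel in \eqref{E} has $\sigma$-derivative $O(|\sigma|^{1-\beta})$. After an integration by parts, its contribution to $\cS$ is bounded on every $H^k(\T)$. The rest of $\cS$ is a transport term and a skew-symmetric Fourier multiplier. The usual $H^k$ energy estimates apply.

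(2) We have
\[
\cF'[g]v=\int G_0(g(a)-g(a'))\,(v(a)-v(a'))\,m(a')\,da'.
\]
This is multiplication by a smooth positive function plus a compact operator, so it is Fredholm of index zero on $H^j(I)$. If $\cF'[g]v=0$, multiplying by $mv$ and symmetrising shows that $v$ is constant where $m>0$. The equation then shows that $v$ is constant on $I$. The range has codimension one and lies in $\{\av v=0\}$, so it equals that space.
\end{proof}

\subsection{Approximate solutions}

\begin{prop}\label{prop-app}
Let $m\ge0$, let $g$ be as in Theorem \ref{thm-main}, and let $f$ be a smooth solution of $f_t=\cS f$. There is a regular family $\bar h$ such that $\cR[\bar h]=O(\delta^N)$ for every $N$, and
\begin{equation}\label{hbar}
\bar h-\av{\bar h}=g+O(\eps),\qquad \av{\bar h}=f+O(\delta^{2-\beta}).
\end{equation}
\end{prop}

\begin{proof}
Put $\cG=\av\cR+\eps(\cR-\av\cR)$. By \eqref{exp},
\[
\cG[h]=\cG_0[h]+O(\delta^\gamma),\qquad \cG_0[h]=(\del_t-\cS)\av h-L^{\beta-2}\del_s\cF[h].
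\]
The function $h_0=g+f$ satisfies $\cG_0[h_0]=0$, and
\[
\cG_0'[h_0]v=(\del_t-\cS)\av v-L^{\beta-2}\cF'[g]\,v_s .
\]
On smooth functions with zero mean in $s$, this operator has a continuous right inverse $\mathcal B$, independent of $\delta$. Indeed, Lemma \ref{lem-lin}(1) with zero initial data determines $\av v$. Then Lemma \ref{lem-lin}(2) and an integration in $s$ determine $v-\av v$.

Define $v_n=-\mathcal B\cG[h_n]$ and $h_{n+1}=h_n+v_n$. Inductively, $\int h_n\,ds=\int h_0\,ds$, which is independent of $t$. So $\cG[h_n]$ has zero mean in $s$ and $v_n$ is defined. We claim that $\cG[h_n]=O(\delta^{(n+1)\gamma})$. This holds for $n=0$. If it holds up to $n$, then $h_n+\lambda v_n=h_0+O(\delta^\gamma)$ for $0\le\lambda\le1$, and
\[
\cG[h_{n+1}]=\int_0^1\big(\cG'[h_n+\lambda v_n]-\cG_0'[h_0]\big)v_n\,d\lambda=O(\delta^{(n+2)\gamma}).
\]

Let $n(\delta)\to\infty$ so slowly that $\|v_j\|_{C^j}+\|\cG[h_j]\|_{C^j}\le\delta^{j\gamma}$ for all $j\le n(\delta)$, and put $\bar h=h_{n(\delta)}$. Then $\bar h=h_0+O(\delta^\gamma)$, and $\cR[\bar h]=O(\delta^N)$ for every $N$.

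The second estimate in \eqref{hbar} follows from the average of \eqref{exp} and Lemma \ref{lem-lin}(1). For the first, let $p=\bar h_s-\av{\bar h_s}$. By \eqref{exp}, $\cF'[\bar h]p=O(\eps)$, so
\[
\cF'[g]p=(\cF'[g]-\cF'[\bar h])p+O(\eps).
\]
Thus a bound $p=O(\delta^\nu)$ improves to $p=O(\delta^{\nu+\gamma}+\eps)$. After finitely many steps, $p=O(\eps)$. The mean in $s$ of $\bar h-\av{\bar h}$ is $g$, which finishes the proof.
\end{proof}

\section{Estimates}\label{sec-est}

For $m\ge0$, let $\|\cdot\|$ be the norm of $L^2(I\times\T)$, let $\del=(\del_a,\del_s)$, and put
\[
\|v\|_k^2=\sum_{|\alpha|\le k}\|\sqrt m\,\del^\alpha v\|^2+\sum_{|\alpha|<k}\|\del^\alpha v\|^2 .
\]
We estimate the first sum with \eqref{en1} and the second with \eqref{en2}. The derivative lost in \eqref{en2} carries the weight $m$, so it is controlled by the first sum. We also use the inequality $|m'|\le C\sqrt m$, valid for nonnegative $m\in C_c^2$.

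\subsection{Derivatives of the nonlinear term}

\begin{lem}\label{lem-struct}
Let $k\ge12$ and $0<c_0\le1$. For $|\alpha|\le k$ write
\[
\del^\alpha\cN[h]=M[h]\,\del^\alpha h_s+R_\alpha[h].
\]
Where $h_a\ge c_0$ and $\|h\|_k$ is bounded, the following quantities, and their first two derivatives with respect to $h$ in the norm $\|\cdot\|_k$, are bounded by $C/\eps$:
\begin{enumerate}
\item $V$ and $V_s$ in $L^\infty$, and $\cK$ and $[\del_s,\cK]$ as operators on $L^2$;
\item $\sqrt m\,R_\alpha$ for $|\alpha|=k$, and $R_\alpha$ for $|\alpha|<k$, in $L^2$.
\end{enumerate}
The quantities in (2) are also bounded by $C\eps^{-1}(1+\|h\|_k)$, where $C$ depends on $h$ only through $c_0$ and $\|h\|_{k-1}$. Without a sign condition on $m$, the same holds with $H^k$ in place of $\|\cdot\|_k$ and no weight in (2).
\end{lem}

\begin{proof}
Write $Z=z+\delta Y$, where $Y$ is a function of $(s,h,t)$ that is smooth uniformly in $\delta$. If $p$ is Lipschitz, then $|\fd(\delta p)|\le Cd$. So by \eqref{chord}, the derivatives of $K(\fd Z)$ needed for (1) are bounded by $Cd^{-\beta}$, and (1) follows from \eqref{young}.

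Applying $\del^\alpha$ to the integral in \eqref{Nform} gives a sum of terms
\begin{equation}\label{terms}
\frac1\delta\iint m^{(j)}_*\,\nabla^lK(\fd Z)[\fd\del^{\alpha_1}Z,\dots,\fd\del^{\alpha_l}Z]\;\fd\del^{\alpha'}Z_s\cdot\del^{\alpha''}Z_s^\perp .
\end{equation}
Suppose first that $|\alpha|\ge k-1$. Derivatives of $h$ of order $|\alpha|+1$ occur only through $\del^\alpha Z_s=\delta X_yp+\cdots$, where $p=\del^\alpha h_s$. Together with $-\phi_yp$, they contribute
\[
M[h]p+\iint m_*K(\fd Z)\,(X_y)_*\cdot\fd Z_s^\perp\,p_* .
\]
In the last integral $p_*=\del_\sigma(\del^\alpha h)_*$. Integration by parts gives a kernel bounded by $Cd^{-\beta}$, with its variations in $h$, acting on $m\del^\alpha h$. This satisfies (2). If $|\alpha|\le k-2$, no term needs to be separated, as $M[h]\del^\alpha h_s$ itself satisfies (2).

Now take one or two variations of any other term \eqref{terms}, and split each factor using $Z=z+\delta Y$. Each resulting term has at least one factor that carries a $\delta$. Select such a factor of highest order. The other factors involve at most $k/2+1$ derivatives of $h$ and of its variations. They are therefore Lipschitz, since $H^{k-2}\subset C^{k-4}$ and $k\ge12$, and their differences are bounded by $Cd$.

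There is one more difference than there are derivatives on $K$. So we need not use the difference in the selected factor, and what multiplies that factor is bounded by $Cd^{-\beta}$. The $\delta$ it carries cancels the $1/\delta$ in \eqref{terms}. By \eqref{young}, it remains to bound the selected factor in $L^2$. If its order is below $k$, the second sum in $\|\cdot\|_k$ does so. If its order is $k$, then $|\alpha|=k$ and $j\le1$. Its value at $(a,s)$ then has the weight $\sqrt m$ from (2), and its shifted value has the weight $|m_*^{(j)}|\le C\sqrt{m_*}$. The variations of the terms containing $\phi$ are bounded by the chain rule.

This bounds the derivatives of $R_\alpha$. Finally $R_\alpha[a]=\del^\alpha\cN[a]=O(1/\eps)$ by \eqref{exp}, and we integrate along the segment from $a$ to $h$. Only the selected factor needs the norm $\|\cdot\|_k$, which gives the bound linear in $\|h\|_k$. For $H^k$ the weights are not needed.
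\end{proof}

\subsection{General data}

\begin{prop}\label{prop-short}
Let $m\ge0$. For smooth data with $h_a\ge c_0$ and small $\delta$, \eqref{eqh} has a unique smooth solution on $[0,c\eps]$, where $c$ depends only on $c_0$ and $\|h(0)\|_{12}$. Each $\|h\|_k$ is bounded there in terms of $c_0$ and $\|h(0)\|_{\max(k,12)}$.

Let $k\ge12$, and let $\bar h$ be smooth with $\bar h_a\ge c_0$ and $\|\bar h\|_{k+2}$ bounded. Then, as long as $\|h-\bar h\|_k$ is small,
\begin{equation}\label{short}
\frac d{dt}\|h-\bar h\|_k\le\frac C\eps\|h-\bar h\|_k+\|\cR[\bar h]\|_k .
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi_n$ be the projection onto the Fourier modes in $s$ of order at most $n$. By Lemma \ref{lem-struct}, $h_t=\Pi_n\cN[h]$ is a locally Lipschitz ODE on the range of $\Pi_n$, in the norm $\|\cdot\|_k$. The projection commutes with $\del$ and $m$, so \eqref{en1}, \eqref{en2} and Lemma \ref{lem-struct} give
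\[
\frac d{dt}\|h\|_k\le\frac{C(c_0,\|h\|_{k-1})}\eps(1+\|h\|_k),\qquad \|h_t\|_{C^1}\le\frac{C(c_0,\|h\|_{12})}\eps
\]
for $k\ge12$, while $h_a\ge c_0/2$. The case $k=12$ gives a common interval $[0,c\eps]$. Induction on $k$ bounds all norms on that interval, and a subsequence converges to a smooth solution.

For $v=h-\bar h$ we have
\[
\del^\alpha v_t=M[h]\del^\alpha v_s+(M[h]-M[\bar h])\del^\alpha\bar h_s+R_\alpha[h]-R_\alpha[\bar h]-\del^\alpha\cR[\bar h].
\]
The same identities give \eqref{short}, and hence uniqueness.
\end{proof}

\subsection{Parallel level curves}
The rate $1/\eps$ in \eqref{short} disappears near $\bar h$, because the large part of $M[\bar h]$ commutes with $\del_s$.

\begin{lem}\label{lem-flat}
Let $\bar h$ be regular, with $\bar h_a=g'(a)+O(\eps)$. Put
\[
K_0=\big(L^2\sigma^2+\delta^2L^{-2}(\fd g)^2\big)^{-\beta/2},\qquad M_0v=\int\!\!\int_{\sigma\in\R}K_0\,(v-v_*)\,m_*\,d\sigma\,db.
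\]
Then $M[\bar h]v=M_0v+V_1v-\cK_1(mv)$. Here $V_1=O(1)$, and the kernel of $\cK_1$ and each of its derivatives is dominated by a function of $(b,\sigma)$ with bounded integral.
\end{lem}

\begin{proof}
We have $Z_s=z_s+O(\delta)$ and $Z_a=\delta(g'\mathbf n/L+O(\eps))$. Since $\delta\le\eps$,
\[
\fd Z=\sigma L\,\mathbf t+\delta L^{-1}\fd g\,\mathbf n+O((\eps+d)d).
\]
By \eqref{chord}, $K(\fd Z)=K_0+O((\eps+d)d^{-\beta})$. The tail $|\sigma|>\frac12$ of $K_0$ is $O(|\sigma|^{-\beta})$, and the integrand in \eqref{V} is $O(d^{1-\beta})$. Now use \eqref{young}.
\end{proof}

Derivatives in $a$ do not commute with $M_0$, so we rescale them. Put $\del_\eps=(\eps\del_a,\del_s)$ and
\[
E_k(v)^2=\sum_{|\alpha|\le k}\|\sqrt m\,\del_\eps^\alpha v\|^2+\eps^2\sum_{|\alpha|<k}\|\del_\eps^\alpha v\|^2 .
\]
Then $\eps^k\|v\|_k\le E_k(v)\le\|v\|_k$.

\begin{prop}\label{prop-long}
Let $m\ge0$ and $k\ge12$, and let $\bar h$ be as in Lemma \ref{lem-flat}. If $h=\bar h+v$ is a smooth solution of \eqref{eqh} and $E_k(v)\le\eps^{3k+1}$, then
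\[
\frac d{dt}E_k(v)\le CE_k(v)+\|\cR[\bar h]\|_k ,
\]
with $C$ independent of $\delta$.
\end{prop}

\begin{proof}
Write $v_t=\del_s(M[\bar h]v)+Q(v)-\cR[\bar h]$. By Lemma \ref{lem-struct} and Taylor's formula,
\begin{equation}\label{Q}
\del^\alpha Q(v)=(M[h]-M[\bar h])\del^\alpha v_s+Q_\alpha,
\end{equation}
where $Q_\alpha$ is bounded by $C\eps^{-1}\|v\|_k^2$ in the norms of Lemma \ref{lem-struct}(2). Apply \eqref{en1} and \eqref{en2} to $M[h]-M[\bar h]$. The contribution of $Q$ to $\frac d{dt}E_k^2$ is then at most
\[
C\eps^{-1}\|v\|_k^3\le C\eps^{-3k-1}E_k^3\le CE_k^2 .
\]

Let $V$ and $\cK$ correspond to $\bar h$, and let $\cK^{(\alpha)}$ have kernel $\del_\eps^\alpha[K(\fd Z)]$. The kernel $K_0$ is independent of $s$ and is $O(d^{-\beta})$. So Lemma \ref{lem-flat} and \eqref{young} give
\begin{equation}\label{good}
\|\cK\|\le C/\eps,\qquad \|\del_\eps^\alpha V\|_{L^\infty}+\|\cK^{(\alpha)}\|\le C\quad(\alpha\ne0).
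\end{equation}
By the Leibniz rule, $\del_\eps^\alpha\del_s(M[\bar h]v)$ equals $M[\bar h]\del_\eps^\alpha v_s$ plus terms of two kinds,
\[
(\del_\eps^{\alpha'}V)\,\del_\eps^{\alpha''}v\quad(\alpha'\ne0),\qquad
\eps^j\cK^{(\alpha')}\big(m^{(j)}\del_\eps^{\alpha''}v\big)\quad(|\alpha'|+j\ge1),
\]
each with $|\alpha|+1$ derivatives in total.

The main term contributes at most $CE_k^2$, by \eqref{en1}, \eqref{en2} and \eqref{good}. Here the factor $\eps$ attached to the unweighted norms compensates for $\|\cK\|$ in \eqref{en2}. Terms of the first kind have bounded coefficients and $|\alpha''|\le|\alpha|$. Terms of the second kind are bounded in $L^2$ by $CE_k$. Indeed, if $j\le1$, then $\eps^j\cK^{(\alpha')}$ is bounded and $|m^{(j)}|\le C\sqrt m$. If $j\ge2$, then $\|\eps^j\cK^{(\alpha')}\|\le C\eps$ and $|\alpha''|<k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-rigid}]
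Take $\bar h$ from Proposition \ref{prop-app} and solve \eqref{eqh} with $h(0)=\bar h(0)$. Proposition \ref{prop-long}, Gr\"onwall's inequality and a continuity argument give $E_k(h-\bar h)\le C_{k,N}\delta^N$ for every $k\ge12$ and $N$, for small $\delta$, as long as $h$ exists in $[0,T]$. The case $k=12$ and Proposition \ref{prop-short} show that $h$ exists on all of $[0,T]$. The equation and \eqref{exp} bound the time derivatives of $h-\bar h$ in the same way. So $h$ is an almost-sharp front satisfying \eqref{hbar}. This proves Theorem \ref{thm-main}, where $f=0$, and shows that every $g+f$ is a limit.

Conversely, let $h$ be a limit point of an almost-sharp front. Multiplying \eqref{exp} by $\eps$ gives $\cF'[h]h_s=0$, so $h_{as}=0$ by Lemma \ref{lem-lin}(2). Then $h_a=\int h_a\,ds$ is also independent of $t$. Hence $h=g(a)+f(s,t)$ with $f=\av h$. The average of \eqref{exp} gives $f_t=\cS f$.
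\end{proof}

\begin{rem}
The proof gives existence on $[0,T]$ for all smooth data within distance $\eps^{38}$ of $\bar h(0)$ in $H^{12}$.
\end{rem}

\section{Breakdown}\label{sec-break}

Part (1) of Theorem \ref{thm-break} is contained in Proposition \ref{prop-short}. For part (2), we construct simple waves for the fast equation
\begin{equation}\label{fast}
h_\tau=L(0)^{\beta-2}\del_s\cF[h],\qquad \tau=t/\eps .
\end{equation}

\begin{lem}\label{lem-wave}
Assume $m\ge0$ and \eqref{gap}. There are a curve $\zeta\mapsto H(\zeta)$, $|\zeta|\le\zeta_0$, analytic with values in each $C^k(I)$, and an analytic function $\lambda(\zeta)$ such that
\[
H(0)=a,\qquad \cF'[H]H'=\lambda H',\qquad \av{(H')^2}=1,\qquad \lambda'(0)<0 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the eigenfunction.} The operator $\cA v=\cF'[a]v=Uv-G_0*(mv)$ is self-adjoint on $L^2(m\,da)$, with essential spectrum in $[\min_IU,\infty)$. The left side of \eqref{gap} is the Rayleigh quotient of $a-\av a$. So the infimum $\lambda_1$ of the quotient over $\av v=0$ is an isolated eigenvalue, and $0<\lambda_1<\min_IU$. An eigenfunction satisfies $e=(U-\lambda_1)^{-1}G_0*(me)$, so it extends smoothly to $I$.

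For $v\in C^1$ we have $(\cA v)'=Uv'-\mathcal Pv'$, where
\[
\mathcal Pp(a)=\int|G_0'(a-a')|\Big(\int_{\min(a,a')}^{\max(a,a')}p\Big)m(a')\,da'.
\]
Define $F$ by $F'=|e'|$ and $\av F=0$. Then
\[
((\cA-\lambda_1)F)'=|\mathcal Pe'|-\mathcal P|e'|\le0.
\]
As $F$ is nondecreasing, Chebyshev's inequality gives $\av{F(\cA-\lambda_1)F}\le0$. So $F$ is also a minimiser, and $|\mathcal Pe'|=\mathcal P|e'|$ where $m>0$. Hence $e$ is monotone on the convex hull of $\supp m$. Two nonzero monotone functions with zero average cannot be orthogonal in $L^2(m\,da)$, so $\lambda_1$ is simple. We take $e$ nondecreasing there, with $\av{e^2}=1$.

\emph{Step 2: the curve.} With $q=\fd h/b$,
\[
\cF'[h]v=-c_\beta\int|b|^{1-\beta}q^{1-\beta}\,\fd v\,m_*\,db .
\]
Differentiate $k$ times in $a$. For $i\ge k-1$ use $|\del^iq|\le2\|h\|_{C^i}/|b|$, and recover the factor $|b|$ from the difference of $v$. This shows that $\cF'[h]$ is bounded on $C^k$, $k\ge3$, and analytic in $h\in C^k$. So for $h$ in a small $C^3$ ball around $a$, there is an analytic simple eigenpair $\lambda[h],e[h]$ with $\av{e[h]^2}=1$.

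For $k\ge4$, the same differentiation gives
\begin{equation}\label{tame}
\|v\|_{C^k}\le C\|(\cF'[h]-\lambda[h])v\|_{C^k}+C(\|h\|_{C^{k-1}})\big(\|v\|_{C^{k-1}}+\|h\|_{C^k}\|v\|_{C^1}\big).
\end{equation}
Here we used that the multiplicative part of $\cF'[h]-\lambda[h]$ is positive. The integral part acting on $\del^kv$ is small over small $|b|$, and is integrated by parts elsewhere.

By \eqref{tame} and a homotopy to $h=a$, the operator $\cF'[h]-\lambda[h]$ is Fredholm of index zero on $C^k$ whenever $h\in C^k$. Its range is orthogonal to $me[h]$, so it has a kernel in $C^k$. Thus $e[h]\in C^k$, with analytic dependence on $h$, and
\[
\|e[h]\|_{C^k}\le C(\|h\|_{C^{k-1}})(1+\|h\|_{C^k}).
\]
Solve $H'=e[H]$, $H(0)=a$, in $C^3$. By Gr\"onwall's inequality and induction, $H$ stays in every $C^k$ on the same interval. Finally, first-order perturbation theory gives
\[
\lambda'(0)=-\frac{(\beta-1)c_\beta}2\iint\frac{|e(a)-e(a')|^3}{|a-a'|^\beta}\,m(a)m(a')\,da\,da'<0 .\qedhere
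\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-break}]
Let $\zeta$ solve $\zeta_\tau=L(0)^{\beta-2}\lambda(\zeta)\zeta_s$ with $\zeta(s,0)=\nu\sin2\pi s$, where $\nu>0$ is small. By the method of characteristics, $|\zeta|\le\nu$, and $\|\zeta_s\|_{L^\infty}\to\infty$ at a finite time $\tau_*$. The function $H(\zeta)$ solves \eqref{fast}.

Fix $\tau_1<\tau_*$ and put $\bar h=H(\zeta(s,t/\eps))$. By \eqref{exp}, $\|\cR[\bar h]\|_{12}\le C$ for $t\le\eps\tau_1$. Proposition \ref{prop-short} then shows that the solution with data $h^0=\bar h(0)$ exists on this interval, with $\|h-\bar h\|_{12}\le C\eps$. On the curve labelled $a$ we have $\del_s\Omega=-mh_s/h_a$. Therefore
\[
\liminf_{\delta\to0}\|\del_s\Omega(\eps\tau_1)\|_{L^\infty}\ge c\|\zeta_s(\tau_1)\|_{L^\infty},
\]
with $c>0$ independent of $\tau_1$. Letting $\tau_1\to\tau_*$ slowly as $\delta\to0$ proves (2).

For $m=\frac12\mathbf 1_I$, the two sides of \eqref{gap} are $2^{1-\beta}c_\beta$ times
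\[
\frac{12}{(4-\beta)(5-\beta)}\qquad\text{and}\qquad\frac1{2-\beta}.
\]
The inequality reduces to $(\beta-1)(\beta+4)>0$. It persists under uniformly bounded approximation of $m$ in $L^1$.
\end{proof}

\section{Solving in complex time}\label{sec-complex}

When $m$ changes sign, \eqref{en1} no longer controls a norm. We will only need the spectrum to avoid four rays. Fix $\vartheta>0$, let $\omega$ run over $\pm1\pm i\vartheta$, and define the rhombus
\[
\Diamond_\tau=\{t\in\mathbb C:\operatorname{Re}(\omega t)<\tau\text{ for all four }\omega\}.
\]
For a Hilbert space $\mathcal X$, let $E^2(\mathcal X)$ be the space of holomorphic $F:\Diamond_\tau\to\mathcal X$ with
\[
\|F\|_{E^2}^2=\sup_{\tau'<\tau}\int_{\del\Diamond_{\tau'}}\|F\|_{\mathcal X}^2\,|dt|<\infty .
\]
The facts about Hardy spaces used below can be found in \cite{Dur}.

\begin{lem}\label{lem-diamond}
Let $\cL$ be a closed operator on $\mathcal X$, and let $\Lambda\ge1$ be self-adjoint. Suppose that $\|(r+\Lambda)(r\omega-\cL)^{-1}\|\le C_0$ for all $r>0$ and all four $\omega$. Then there is a linear map $\cT$ on $E^2(\mathcal X)$ with $(\del_t-\cL)\cT F=F$ and
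\[
\|\del_t\cT F\|_{E^2}+\|\Lambda\cT F\|_{E^2}+\sup_{\Diamond_\tau}\|\cT F\|_{\mathcal X}\le C\|F\|_{E^2}.
\]
The constant depends only on $C_0$ and $\vartheta$. If $\cL$ is real, then $\cT$ preserves the property of being real for real $t$.
\end{lem}

\begin{proof}
Cauchy's formula writes $F$ as a sum of four integrals $F_\omega$, one over each side. Each $F_\omega$ belongs to the Hardy space of the half-plane $\operatorname{Re}(\omega t)<\tau$. By the Paley--Wiener theorem,
\[
F_\omega(t)=\int_0^\infty e^{r(\omega t-\tau)}\hat F_\omega(r)\,dr,\qquad \|\hat F_\omega\|_{L^2}\le C\|F\|_{E^2}.
\]
Define
\[
\cT F=\sum_\omega\int_0^\infty e^{r(\omega t-\tau)}(r\omega-\cL)^{-1}\hat F_\omega(r)\,dr .
\]
Arc length on the boundary of a convex subset of a half-plane is a Carleson measure, with an absolute constant. So Plancherel's theorem gives the two bounds in $E^2$. The Cauchy--Schwarz inequality gives the third bound. The construction is symmetric under complex conjugation.
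\end{proof}

We will take $\mathcal X$ to consist of the functions in $H^k$ with zero mean in $s$. The operator $\Lambda$ will multiply the mode $e^{2\pi ins}$ by $|n|w_n$, where $w_n\ge1$ is nondecreasing in $|n|$. Using the supremum bound for $|n|\le n_0$, we obtain
\begin{equation}\label{small}
\|\del_s\cT F\|_{E^2}\le C\big(n_0\sqrt\tau+w_{n_0}^{-1}\big)\|F\|_{E^2}.
\end{equation}

\subsection{The flat layer}
For $\mu\ge0$ put
\[
G_\mu(b)=\int_\R\frac{\cos\mu x}{(x^2+b^2)^{\beta/2}}\,dx,\qquad \cA_\mu v=Uv-G_\mu*(mv),
\]
and let $\cA_\infty v=Uv$. If $g'=1$, the operator $M_0$ of Lemma \ref{lem-flat} acts on the $n$th mode as $\eps^{-1}L^{\beta-2}\cA_\mu$, with $\mu=2\pi\delta|n|/L^2$.

\begin{lem}[Resolvent estimate]\label{lem-res}
Suppose $U>0$ on $\R$, and let $j\ge0$. Then $\cA_0$ is invertible on $\{v\in H^j(I):\av v=0\}$. There is $\vartheta>0$ such that
\[
\|(c-\cA_\mu)^{-1}\|_{H^j\to H^j}\le\frac C{|c|+\min(\mu^{\beta-1},1)}
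\]
whenever $\mu>0$ and $|\operatorname{Re}c|\le\vartheta|\operatorname{Im}c|$.
\end{lem}

\begin{proof}
\emph{Step 1: the imaginary axis.} Let $c\in i\R$ and $W=U-c$, which has no zeros. Then $\cA_\mu-c$ is Fredholm of index zero, and any element $v$ of its kernel is smooth. If $c=\mu=0$, the constants are in the kernel, and we assume in addition that $\av v=0$. We claim that $v=0$.

Extend $v$ to $\R$ by $Wv=G_\mu*(mv)$. If $\mu>0$, it decays exponentially. If $\mu=0$, then $|v|\le C|a|^{1-\beta}$ and $|v'|\le C|a|^{-\beta}$ at infinity. These bounds make the integrals below converge.

The Fourier transform of $G_\mu$ is a constant multiple of $(\mu^2+\xi^2)^{-\nu}$, where $\nu=1-\beta/2$. Since
\[
(\mu^2+\xi^2)^\nu=C\int_0^\infty\big(1-e^{-r\mu^2}e^{-r\xi^2}\big)r^{-1-\nu}dr,
\]
the inverse of convolution with $G_\mu$ is
\[
\Gamma_\mu p(a)=\int_\R\big(J_0(a-a')p(a)-J_\mu(a-a')p(a')\big)\,da'.
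\]
Here $J_0=C|a|^{\beta-3}$, and $J_\mu$ is even with $0<J_\mu\le J_0$. We have $\Gamma_\mu(Wv)=mv$ and $\Gamma_0W=m$. Subtracting $v$ times the second equation from the first gives
\[
\int W(a')\big(J_0(a-a')v(a)-J_\mu(a-a')v(a')\big)\,da'=0.
\]
Multiply by $W(a)\overline{v(a)}$, integrate, and symmetrise. The result is
\begin{equation}\label{howard}
\iint_{\R^2}(U(a)-c)(U(a')-c)\,B(a,a')\,da\,da'=0,
\end{equation}
where
\[
B=J_\mu|v(a)-v(a')|^2+(J_0-J_\mu)\big(|v(a)|^2+|v(a')|^2\big)\ge0 .
\]
If $c=0$, then $B=0$ because $U>0$. If $c\ne0$, the imaginary part of \eqref{howard} gives $\iint(U(a)+U(a'))B=0$, and again $B=0$. So $v$ is constant, and it vanishes because it decays.

Thus $\cA_\mu-c$ is invertible unless $c=\mu=0$. The kernel of $\cA_0$ is the constants and its range is $\{\av v=0\}$. So $0$ is an isolated, algebraically simple eigenvalue of $\cA_0$, with projection $v\mapsto\av v$.

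\emph{Step 2: uniformity.} As $\mu\to0$,
\[
\mu^{1-\beta}(G_0-G_\mu)(b)\longrightarrow c'=\int_\R(1-\cos x)|x|^{-\beta}dx>0,
\]
uniformly for $|b|\le2$. So the eigenvalue of $\cA_\mu$ near $0$ is $(c'+o(1))\mu^{\beta-1}$. Its spectral projection and the complementary part of the resolvent stay bounded. This proves the estimate for small $(c,\mu)$, with $\vartheta=1$. It is clear for large $|c|$. Finally, $\cA_\mu$ is norm continuous on $[0,\infty]$. By Step 1 and compactness, the estimate holds for the remaining $(c,\mu)$ if $\vartheta$ is small.
\end{proof}

\subsection{Applying Lemma \ref{lem-diamond}}

\begin{proof}[Proof of Theorem \ref{thm-analytic}]
Let $g=a-\av a$, and fix $\vartheta$ so that Lemma \ref{lem-res} holds for $j\le k$. For complex $t$ and $h$, read $K(x)$ as $(x\cdot x)^{-\beta/2}$, and read $|h(a+b)-h(a)|$ as $|b|q$. If $t$ is near $0$ and $h$ is near $g$ in $C^1$, then $\fd Z$ differs from its value at $(t,h)=(0,g)$ by a small multiple of $d$. So $\operatorname{Re}(\fd Z\cdot\fd Z)\ge d^2/C$, which replaces \eqref{chord}. The exact identities persist by analytic continuation. Therefore Proposition \ref{prop-exp}, the $H^k$ version of Lemma \ref{lem-struct}, and Lemma \ref{lem-flat} remain valid.

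\emph{Step 1: the approximate solution.} Let $\cL_0$ be the skew-symmetric multiplier of order $\beta$ in $\cS$ at $t=0$. It satisfies the hypothesis of Lemma \ref{lem-diamond} with $w_n=|n|^{\beta-1}$. In any fixed Sobolev norm, on functions of zero mean,
\[
\|(\cS-\cL_0)f\|\le C\tau\|\Lambda f\|+C\|f_s\|\qquad(t\in\Diamond_\tau).
\]
Choose $n_0$ large and then $\tau$ small. By \eqref{small}, $(\cS-\cL_0)\cT$ has norm at most $\frac12$. A Neumann series gives a bounded right inverse of $\del_t-\cS$.

We use this and the first claim of Lemma \ref{lem-res} in place of Lemma \ref{lem-lin}, and carry out finitely many steps of the proof of Proposition \ref{prop-app}, with $f=0$. These involve only finitely many derivatives. We shrink $\tau$ at each step, and bound time derivatives by Cauchy's estimates. We obtain $\bar h$, holomorphic in a fixed neighbourhood of $t=0$ and real for real $t$, such that
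\[
\bar h=g+O(\delta^\gamma),\qquad \bar h_a=1+O(\eps),\qquad \cR[\bar h]=O(\eps^2),
\]
with any prescribed number of derivatives. The mean of $\cR[\bar h]$ in $s$ is zero.

\emph{Step 2: the linear equation.} Now let $\mathcal X\subset H^k(I\times\T)$, $\cL=\del_sM_0|_{t=0}$, and $w_n=\min(|n|^{\beta-1},\eps^{-1})$. On the $n$th mode,
\[
r\omega-\cL=2\pi in\,\eps^{-1}L(0)^{\beta-2}(c-\cA_\mu),\qquad |\operatorname{Re}c|=\vartheta|\operatorname{Im}c|.
\]
So Lemma \ref{lem-res} verifies the hypothesis of Lemma \ref{lem-diamond}, uniformly in $\delta$.

On the same mode, $M_0=\eps^{-1}L^{\beta-2}\cA_0+D_n(L)$. Here $D_n(L)v$ is the convolution of $mv$ with $\int_\R(1-\cos2\pi n\sigma)K_0\,d\sigma$. This kernel is holomorphic in $L$ near $L(0)$, and bounded by $C\min(|n|^{\beta-1},|\delta b|^{1-\beta})$. Hence
\[
M_0|_t-\big(L(t)/L(0)\big)^{\beta-2}M_0|_{t=0}
\]
has norm at most $C\tau w_n$ on that mode. Together with Lemma \ref{lem-flat}, this gives
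\[
\|\del_s(M[\bar h]v)-\cL v\|_{\mathcal X}\le C\tau\big(\|\cL v\|_{\mathcal X}+\|\Lambda v\|_{\mathcal X}\big)+C\|v_s\|_{\mathcal X}.
\]
The operator $\cL\cT=\del_t\cT-1$ is bounded. Choose $n_0$ large, then $\tau$ small, and then $\delta$ small. By \eqref{small} and a Neumann series, $\del_t-\del_sM[\bar h]$ has a right inverse $\widetilde\cT$ with $\|\widetilde\cT F\|_{\mathcal Y}\le C\|F\|_{E^2}$, where
\[
\|v\|_{\mathcal Y}=\sup_{\Diamond_\tau}\|v\|_{\mathcal X}+\|\Lambda v\|_{E^2}.
\]
Neither $\tau$ nor $C$ depends on $\delta$.

\emph{Step 3: the fixed point.} We solve $v=\widetilde\cT(Q(v)-\cR[\bar h])$, with $Q$ as in \eqref{Q}. The function $Q(v)$ has zero mean in $s$. In \eqref{Q}, the only derivative beyond order $k$ is the single factor $\del^\alpha v_s$. So Lemma \ref{lem-struct} gives
\[
\|Q(v)-Q(\tilde v)\|_{E^2}\le C\eps^{-1}\big(\|v\|_{\mathcal Y}+\|\tilde v\|_{\mathcal Y}\big)\|v-\tilde v\|_{\mathcal Y}.
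\]
The map is therefore a contraction on a ball of radius $C\eps^2$. Its fixed point is real for real $t$, and $h=\bar h+v$ solves \eqref{eqh}. Cauchy's estimates give the stated bounds with $T=\tau/2$.
\end{proof}

\subsection{Fronts that are analytic in time}

\begin{prop}\label{prop-dense}
Every smooth simple closed curve can be approximated in each $C^k$ by the curve at $t=0$ of a sharp front that is real analytic in $(s,t)$ near $t=0$.
\end{prop}

\begin{proof}
We may assume that the given curve $z$ is analytic, with constant speed, and that $k\ge12$. Use it to define time-independent coordinates $X$, so that $\phi=0$. The curve $Z=X(s,\eta)$ solves \eqref{cde} if
\[
\eta_t=\del_s\Psi[\eta]=-\int_\T K(\fd Z)\,\fd Z_s\cdot Z_s^\perp\,d\sigma .
\]
For complex $\eta$ in a small ball of $H^k$, we claim that
\[
\|\del_s\Psi[\eta]\|_{H^k}\le C(1+\|\eta\|_{H^{k+\beta}}).
\]
After $k$ derivatives, every term is bounded by $C(1+\|\eta\|_{H^{k+1}})$, except the one containing $\fd\del_s^{k+1}Z$. In that term, replace $K(\fd Z)$ by $K(Z_s)|\sigma|^{-\beta}$. The error has an integrable kernel, and what remains is a multiplier of order $\beta-1$. This proves the claim.

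Write $\del_s\Psi[\eta]=\del_s\Psi[0]+\cS\eta+Q_0(\eta)$. Define $\mathcal Y$ as above, with $\mathcal X\subset H^k(\T)$ and $w_n=|n|^{\beta-1}$. The map $\del_s\Psi$ is holomorphic, so the claim and Cauchy's estimates give
\[
\|Q_0(\eta)-Q_0(\tilde\eta)\|_{E^2}\le C\big(\|\eta\|_{\mathcal Y}+\|\tilde\eta\|_{\mathcal Y}\big)\|\eta-\tilde\eta\|_{\mathcal Y}
\]
on a small ball. Also $\|\del_s\Psi[0]\|_{E^2}\le C\sqrt\tau$. With the right inverse from Step 1 above, a contraction gives a solution with $\|\eta\|_{\mathcal Y}\le C\sqrt\tau$, for every small $\tau$.

The same contraction applies to $z(\cdot+p)$ for small complex $p$, and its fixed point is holomorphic in $p$. For real $p$ it equals $\eta(\cdot+p,t)$, because $\cT$ commutes with translations. So $\eta$ is analytic in $(s,t)$. Reparameterising to constant speed preserves analyticity.
\end{proof}

\end{document}
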